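# An elementary proof of the crystal interpretation of shifted key polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg and Scrimshaw proved that $P$- and $Q$-key polynomials are the characters of certain connected subcrystals of queer crystals. We give one proof of both cases, using only the definitions and standard facts about $\mathfrak{gl}_n$-crystals. It needs no shifted insertion, no pattern avoidance, and no structure theory of queer crystals.

## 1. Introduction

Put $\epsilon=1$ in the symplectic case and $\epsilon=0$ in the orthogonal case. For a strict partition $\mu=(\mu_1>\dots>\mu_r>0)$, let
$$\Lambda_\mu=\{(i,j): 1\le i\le r,\ 0\le j-i-\epsilon<\mu_i\}.$$
The Rothe diagram of an involution $z$ is $D(z)=\{(i,j):j<z(i),\ i<z(j)\}$. An involution $z$, fixed-point-free if $\epsilon=1$, is *dominant of shape $\mu$* if $\{(i,j)\in D(z):j\ge i+\epsilon\}=\Lambda_\mu$.

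Let $\pi_i$ be the isobaric divided difference operator, and put $\mathfrak D_iX=\{a:e_i^ka\in X\text{ for some }k\ge0\}$. The crystals of bounded factorizations in the next statement are recalled in §2.

**Theorem.** *Let $z$ be dominant of shape $\mu$, where $\mu$ has $r\le n$ parts. Let $X=\mathrm{BRF}^{\mathsf{Sp}}_n(z)$ if $\epsilon=1$, and $X=\mathrm{BRF}^{\mathsf O}_n(z)$ if $\epsilon=0$. For any $i_1,\dots,i_m\in[n-1]$, the crystal $\mathfrak D_{i_1}\cdots\mathfrak D_{i_m}X$ is nonempty and connected. Its character is obtained from*
$$\pi_{i_1}\cdots\pi_{i_m}\prod_{(i,j)\in\Lambda_\mu}(x_i+x_j)$$
*by setting $x_{n+1}=x_{n+2}=\dots=0$.*

In the notation of [MS], take $\mu=\mathsf{half}_<(\lambda(\alpha))$ or $\mathsf{half}_\le(\lambda(\alpha))$, and let $i_1\cdots i_m$ be a reduced word for $u(\alpha)$. The polynomial is then $\kappa^{\mathsf P}_\alpha$ or $\kappa^{\mathsf Q}_\alpha$, and we obtain the main results [MS, Theorems 4.24 and 5.29] in full.

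**Previous work.** The only earlier proof I know is that of [MS]. It combines six results:

1. The ambient queer crystals are normal [M, MT]. This is proved with shifted insertion algorithms and Little bumps.
2. A connected normal queer crystal has a unique highest weight element [GJKKK, MT].
3. The ambient crystal of a dominant involution is connected. In the symplectic case this uses a sixteen-pattern avoidance criterion from [HMP]. In the orthogonal case it uses primed insertion.
4. A statement about the odd operators $e_{\bar\imath}$ [GHPS, Proposition 2.24]. This is the "difficult technical property" on which [MS] base connectedness.
5. The product formula for dominant involution Schubert polynomials [WY, HMP].
6. Bounded reduced factorizations form Demazure crystals [AS]. This is proved with key tableaux and weak Edelman–Greene insertion.

**What is new.** We assume none of these six results.

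- Lemma 1 replaces (4). Conjugation by the longest element of $S_{i+1}$ turns $e_{\bar\imath}$ into a move on the first two factors. What remains is one estimate on decreasing subsequences.
- Lemmas 2 and 3 replace (1)–(3) by a bracketing argument and a count of crossings in a wiring diagram.

A reader willing to quote (5) and (6), as [MS] do, can skip §5. That section gives short proofs of both, so that no work is hidden. The proof of (5) follows [FS, MP]. The proof of (6) is an induction without insertion, one step of which is due to Wen [W].

## 2. Definitions and standard facts

### Type A

Let $\mathrm{RF}_n(w)$ be the set of tuples $a=(a^1,\dots,a^n)$ of strictly decreasing words whose concatenation is a reduced word for $w\in S_N$. We identify each factor with its set of letters, and put $\max\emptyset=-\infty$. The weight of $a$ is $(|a^1|,\dots,|a^n|)$. We call $a$ *bounded* if, for each $i$, all letters of $a^i$ are at least $i$.

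List the letters of $a^i$ and $a^{i+1}$ in increasing order. Write "(" for those of $a^i$ and ")" for those of $a^{i+1}$, with ")" first in a tie. Matching brackets are *paired*.

- The operator $e_i$ removes the largest unpaired letter $x$ of $a^{i+1}$ and adds $x+q$ to $a^i$, where $q\ge0$ is minimal with $x+q\notin a^i$.
- Its partial inverse $f_i$ removes the smallest unpaired letter of $a^i$ and adds a letter to $a^{i+1}$.

Each gives $0$ if the required unpaired letter does not exist. An element is *highest* if all $e_i$ kill it, and *lowest* if all $f_i$ do. We quote three facts.

**(A1)** [MoS, §§3–4] $\mathrm{RF}_n(w)$ is a normal $\mathfrak{gl}_n$-crystal, and its operators preserve the Coxeter–Knuth class of $a^1\cdots a^n$. Up to commutations, $e_i$ is the substitution
$$(x+q-1,\dots,x)(x+q,\dots,x)\ \longmapsto\ (x+q,\dots,x)(x+q,\dots,x+1).\tag{1}$$

**(A2)** [BS] In a normal crystal, the reflections $\sigma_i$ of the $i$-strings generate an action $v\mapsto\sigma_v$ of $S_n$, and $\sigma_{w_0}$ exchanges highest and lowest elements. If $d$ lies in the orbit of a highest element, then $e_id=0$ when $\mathrm{wt}(d)_i\ge\mathrm{wt}(d)_{i+1}$, and $f_id=0$ when $\mathrm{wt}(d)_i\le\mathrm{wt}(d)_{i+1}$.

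**(A3)** [K; BS, Ch. 13] If $T$ is highest, the *Demazure crystal* $\mathfrak D_{j_1}\cdots\mathfrak D_{j_m}\{T\}$ depends only on the Demazure product $s_{j_1}\circ\dots\circ s_{j_m}$. Its character is $\pi_{j_1}\cdots\pi_{j_m}x^{\mathrm{wt}(T)}$.

### The shifted crystals

We recall the constructions of [H, M, MT] in the conventions of [MS]. Take $N$ large and even, and let $\theta=(s_1s_3\cdots s_{N-1})^\epsilon$. For an involution $y$ with $y(p)<y(p+1)$, put $y*p=ys_p$ if $y$ fixes both $p$ and $p+1$, and $y*p=s_pys_p$ otherwise.

An *involution word* for $z$ is a word with $z=\theta*p_1*\dots*p_\ell$, every step being defined. These words are exactly the reduced words of a nonempty set $\mathcal A(z)$ of permutations [RS]. Put
$$F_n(z)=\bigsqcup_{w\in\mathcal A(z)}\mathrm{RF}_n(w),$$
and let $B_n(z)$ be its set of bounded elements.

The odd operator $e_{\bar1}$ is a bijection from $\{a\in F_n(z):\max a^1<\max a^2\}$ to $\{a\in F_n(z):\max a^1>\max a^2\}$, and is $0$ elsewhere. It removes $y=\max a^2$ from $a^2$ and adds a letter $\le y$ to $a^1$. (That letter is $y-2$ if $\epsilon=1$ and $y$ is odd, and is $y$ otherwise.) For $i>1$, put
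$$e_{\bar\imath}=\sigma_{i-1}\sigma_i\,e_{\overline{i-1}}\,\sigma_i\sigma_{i-1}.$$
An element is *$\mathfrak q$-highest* if all $e_i$ and all $e_{\bar\imath}$ kill it.

For $\epsilon=1$ we have $\mathrm{BRF}^{\mathsf{Sp}}_n(z)=B_n(z)$. For $\epsilon=0$, the crystal $\mathrm{BRF}^{\mathsf O}_n(z)$ is $B_n(z)$ decorated with primes, which we postpone to §6. A subset is *connected* if it induces a connected subgraph of the crystal graph. We will not need the additional edges labelled $\underline i$ in [MS].

### Immediate consequences

**(O1)** The operators $e_i,f_i$ preserve the set $a^i\cup a^{i+1}$, since they preserve the permutation given by $a^ia^{i+1}$.

**(O2)** A paired ")" stays paired if we add a "(" or delete another ")". So powers of $e_i$ never remove a paired letter of $a^{i+1}$. Likewise, powers of $f_i$ never remove a paired letter of $a^i$.

**(O3)** If $e_ia=0$, the $m$th smallest letter of $a^{i+1}$ exceeds the $m$th smallest letter of $a^i$. Hence highest elements are bounded. If $f_ia=0$ and $a^i\ne\emptyset$, then $\max a^i<\max a^{i+1}$.

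**(O4)** If $a^i$ and $a^{i+1}$ have the same largest letter $M$, then $M-1\in a^i$, because the word is reduced. In $F_n(z)$ this cannot happen for $i=1$. Indeed, the word would commute to one beginning $M,M-1,M$, but $M$ is a descent of $\theta*M*(M-1)$.

**(O5)** The operator $e_{\bar1}$ commutes with $\sigma_3,\sigma_4,\dots$, which act on other factors. Hence
$$e_{\bar\imath}=\sigma_v^{-1}e_{\bar1}\sigma_v\quad\text{for every $v$ with }v(i)=1,\ v(i+1)=2.$$
Similarly, for fixed $a$, the first factor of $\sigma_va$ depends only on $v^{-1}(1)$, and the last factor only on $v^{-1}(n)$.

Finally, $e_i$ and $e_{\bar\imath}$ involve only the first $i+1$ factors, and a prefix of an involution word is an involution word. So we may discard later factors when studying these operators.

## 3. Raising within the bounded set

For $y\le\infty$, let $L_y(a)$ be the greatest length of a strictly decreasing subsequence of $a^1\cdots a^n$ with all terms less than $y$.

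This statistic is unchanged by the Coxeter–Knuth moves $prq\sim rpq$ and $qpr\sim qrp$, where $p<q<r$: a subsequence using $rp$ can use $rq$ or $qp$ instead. It is also unchanged by a braid move, whose two sides have the same decreasing subsequences. By (A1), it is constant on $\mathfrak{gl}_n$-components.

If $a$ is highest, the $m$th smallest letters of its factors form an increasing subsequence for each $m$, by (O3). Therefore
$$L_y(a)=\#\{x\in a^1:x<y\}\qquad\text{for highest }a.\tag{2}$$

**Lemma 1.** *Let $a\in F_{i+1}(z)$ be highest, with $z$ arbitrary. If $i>1$, assume $e_{\overline{i-1}}a=0$. Then $e_{\bar\imath}a$ is zero or highest.*

*Proof.* Suppose $e_{\bar\imath}a\neq0$. With $w_0$ the longest element of $S_{i+1}$, put
$$c=\sigma_{w_0}a,\qquad d=\sigma_1c,\qquad \tilde d=e_{\bar1}d,\qquad \tilde c=\sigma_1\tilde d.$$
By (O5), $e_{\bar\imath}a=\sigma_{w_0}\tilde c$. So we must show that $\tilde c$ is lowest.

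The element $c$ is lowest and differs from $\tilde c$ only in the first two factors. Thus $f_j\tilde c=0$ for $j\ge3$. Also $e_1d=0$ by (A2), so $e_1\tilde d=0$ by (O2), and hence $f_1\tilde c=0$.

It remains to treat $f_2$, when $i>1$. Discard all factors after the third, and put $g=\sigma_1\sigma_2d$. By (A2), $g$ is highest. Put $\ell=|g^1|=|\tilde c^3|$ and $y=\max d^2$.

Since $|d^2|\le|d^3|$, the reflection $\sigma_2$ only adds letters to $d^2$. So $y\in g^1\cup g^2$ by (O1). By (O5), the hypothesis $e_{\overline{i-1}}a=0$ says that $\max g^1\ge\max g^2$. Hence $\max g^1\ge y$, and (2) gives
$$L_\infty(d)=\ell,\qquad L_y(d)\le \ell-1.$$

The word of $\tilde d$ arises from that of $d$ by deleting one letter and inserting a letter $\le y$ into $d^1$. All letters of $d^1$ are less than $y$. So in a decreasing subsequence through the new letter, all other terms are less than $y$. It follows that $L_\infty(\tilde d)\le\ell$.

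If $f_2\tilde c$ were nonzero, it would lie in the component of $\tilde d$ and have a factor of length $\ell+1$. This is impossible. ∎

**Corollary.** *Every $a\in B_n(z)$ is joined within $B_n(z)$ to a $\mathfrak q$-highest element.*

*Proof.* If some $e_ia\ne0$, then $e_ia$ is bounded by the definition of $e_i$. If $a$ is highest but not $\mathfrak q$-highest, take the least $i$ with $e_{\bar\imath}a\ne0$. The first $i+1$ factors of $e_{\bar\imath}a$ are bounded by Lemma 1 and (O3), and the others are unchanged. Each such step lowers $\sum_j j|a^j|$, so the process ends. ∎

## 4. The weight of a $\mathfrak q$-highest element

Lowest weight vectors of queer crystals are known to be easier to describe than highest ones [GJKKK]. In [MS] they are identified with shifted tableaux by means of insertion. We obtain what we need directly from the brackets.

**Lemma 2.** *Let $a\in F_k(z)$ be $\mathfrak q$-highest with all factors nonempty, and put $c=\sigma_{w_0}a$.*

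1. *The letter $M=\max a^1$ exceeds every letter of $a^2,\dots,a^k$.*
2. *The first letters $y_j$ of $\sigma_1\cdots\sigma_{j-1}a$ satisfy $y_1>\dots>y_k$.*
3. *The words $c^k,\dots,c^1$, from top to bottom, are the rows of a shifted tableau whose rows and columns strictly decrease.*

*Proof.* We use induction on $k$, the case $k=1$ being trivial. Put $b=\sigma_{k-1}\cdots\sigma_1a$. Both $(a^1,\dots,a^{k-1})$ and $(b^1,\dots,b^{k-1})$ are $\mathfrak q$-highest, the latter by (A2) and (O5).

(1) For $k=2$, use $e_{\bar1}a=0$ and (O4). Let $k\ge3$. By induction, $M$ exceeds all letters of $a^2,\dots,a^{k-1}$.

Apply $\sigma_1,\dots,\sigma_{k-2}$ to $a$ in turn. The result of applying $\sigma_j$ is killed by $f_j$. So by (O1) and (O3), this step carries $M$ from factor $j$ to factor $j+1$. Thus $\max b^1<M$, and $(b^{k-1},b^k)$ arises by a power of $f_{k-1}$ from a pair $(A,a^k)$ with $\max A=M$. By induction $\max b^{k-1}<\max b^1$, so
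$$\max b^{k-1}\le M-2.$$
If $\max a^k>M$, then $M\in A$ is paired. If $\max a^k=M$, then $M-1\in A$ by (O4), and this letter is paired. Either case contradicts the displayed bound, by (O2).

(2) By (O5), $y_2,\dots,y_k$ are the corresponding letters for $(b^1,\dots,b^{k-1})$, so they decrease by induction. Also $y_2=\max(\sigma_1a)^1<M=y_1$, by (O1), (O3) and part (1).

(3) The tuple $(c^1,\dots,c^{k-1})$ is the lowest element corresponding to $(b^1,\dots,b^{k-1})$. By induction, we need only compare $c^{k-1}$ with $c^k$. By (O1) and (O3), $\max c^k=M$.

By (O5), $\sigma_{k-1}c$ has the same last factor as $\sigma_{k-1}\cdots\sigma_2a$. This factor is contained in $a^2\cup\dots\cup a^k$, so it omits $M$. As $\sigma_{k-1}$ acts on $c$ by a power of $e_{k-1}$, (O2) shows that $M\in c^k$ is unpaired.

Since $c$ is lowest, all letters of $c^{k-1}$ are therefore paired with larger letters of $c^k\setminus\{M\}$. So the $m$th letter of $c^{k-1}$ is less than the $(m+1)$st letter of $c^k$, as required. ∎

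We read wiring diagrams from left to right and label wires by their right endpoints. The letter $p$ exchanges heights $p$ and $p+1$, and the wire going from $p+1$ to $p$ *drops* there. In any word with product $z$, reduced or not, wire $i$ drops at least once for each $x>i$ with $z(x)<z(i)$. The number of such $x$ is the size of row $i$ of $D(z)$.

Suppose $z$ is dominant of shape $\mu$ and $i\le r$. The diagram $D(z)$ is symmetric, and it contains $(i,i)$ because it contains $(i,i+\epsilon)$. Hence
$$\text{row $i$ of $D(z)$ has }\mu_i+i-1+\epsilon\text{ boxes.}\tag{3}$$

The next proof uses the classical device of doubling a shifted tableau.

**Lemma 3.** *In Lemma 2, suppose that $z$ is dominant of shape $\mu$, and let $\nu=\mathrm{wt}(a)$. Then $\mu_1+\dots+\mu_j\le\nu_1+\dots+\nu_j$ for all $j\le\min(k,r)$.*

*Proof.* The tableau of Lemma 2 has shape $\nu$. Let $R_1,\dots,R_k$ be its rows and $\delta_1>\dots>\delta_k$ its diagonal entries. Let $K_1,K_2,\dots$ be its columns, read upwards.

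An entry exceeds any entry strictly southeast of it by at least $2$. So the involution word $R_k\cdots R_1$ differs from $K_1K_2\cdots$ only by commutations. For the same reason, each $\delta_m$ commutes to the front of $R_k\cdots R_1$. It is thus an ascent of $\theta$, so it is even if $\epsilon=1$.

By the definition of $*$, the permutation $z$ is the product of a word
$$R_1'\cdots R_k'\ \Theta\ K_1K_2\cdots.$$
Here $R'_m$ is a subword of the reversal of $R_m$, and $\Theta$ is $1,3,\dots,N-1$ if $\epsilon=1$ and empty otherwise. Every block is increasing. So a wire drops at most once per block, and if it drops at the letter $p$, it enters that block at height $p+1$ and leaves at height $p$.

No wire drops in both $R'_m$ and $K_m$. Such a wire would leave $R_m'$ at height at most $\delta_m$ and enter $K_m$ at height greater than $\delta_m$. But the letter $\delta_m$ does not occur in between: lower rows have smaller entries, earlier columns have larger entries, and $\Theta$ has the wrong parity.

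Let $t=\nu_j+j-1\ge k$ be the column in which row $j$ ends. By the above, each wire drops at most $t+\epsilon$ times up to the end of $K_t$. After that there are $\sum_{i\le j}(\nu_i+i-1-t)$ letters. Counting the drops of wires $1,\dots,j$ and using (3) gives
$$\sum_{i\le j}(\mu_i+i-1+\epsilon)\ \le\ j(t+\epsilon)+\sum_{i\le j}(\nu_i+i-1-t).$$
This is the claimed inequality. ∎

## 5. Short proofs of two known character results

Let $G_z=\sum x^{\mathrm{wt}(a)}$, summed over all bounded factorizations of involution words for $z$. The character of $B_n(z)$ is $G_z$ with $x_{n+1}=x_{n+2}=\dots=0$.

**Proposition 4** ([WY, HMP]). *If $z$ is dominant of shape $\mu$, then*
$$2^{(1-\epsilon)r}\,G_z=\prod_{(i,j)\in\Lambda_\mu}(x_i+x_j).$$
*If $\epsilon=0$, then $z$ has exactly $r$ two-cycles.*

*Proof.* If an involution word for $z$ ends in $p$, then $(p,z(p+1))$ or its transpose lies in $\Lambda_\mu$. So $\mu=\emptyset$ forces $z=\theta$ and $G_z=1$.

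Otherwise put $L=\mu_1+\epsilon$. Every such last letter $p$ is at most $L$, and $z(1)=L+1$ by (3). Deleting the cycle $(1,L+1)$ and standardizing deletes rows and columns $1$ and $L+1$ of $D(z)$. The resulting involution $z^-$ is therefore dominant of shape $(\mu_2,\dots,\mu_r)$. By induction, it suffices to prove
$$G_z=x_1^{1-\epsilon}(x_1+x_2)\cdots(x_1+x_L)\;G_{z^-}(x_2,x_3,\dots).\tag{4}$$

The nilCoxeter algebra acts on the span of the involutions by $y\cdot u_p=y*p$, read as $0$ when undefined. Put
$$h_p(x)=1+xu_p,\qquad A_i(x)=h_{N-1}(x)\cdots h_i(x),\qquad \tilde A_i(x)=h_i(x)\cdots h_{N-1}(x)=A_i(-x)^{-1}.$$
Then $G_z$ is the coefficient of $z$ in $\theta\cdot A_1(x_1)A_2(x_2)\cdots$.

By (O4), $e_{\bar1}$ matches all nonempty two-factor factorizations in pairs. Hence $\theta\cdot A_1(x)A_1(-x)=\theta$, that is,
$$\theta\cdot A_1(x)=\theta\cdot h_1(x)\tilde A_2(x).$$
The bijection $\sigma_1$ shows that $A_i(x)$ and $A_i(x')$ commute. So
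$$\tilde A_i(x)A_i(x')=A_i(x')\tilde A_i(x)=A_{i+1}(x')\,h_i(x+x')\,\tilde A_{i+1}(x).$$
Apply this for $i=2,3,\dots$ and commute each $h_i$ to the right. We get
$$\theta\cdot A_1(x_1)A_2(x_2)\cdots=\theta\cdot\big(A_3(x_2)A_4(x_3)\cdots\big)\,h_1(x_1)h_2(x_1+x_2)h_3(x_1+x_3)\cdots.$$

A contribution to the coefficient of $z$ on the right comes from an involution $y$ that agrees with $\theta$ on $\{1,2\}$, and an increasing word leading from $y$ to $z$. This word contains $1$ exactly when $\epsilon=0$. It must contain $2,\dots,L$, to move the partner of $1$ to $L+1$. It contains nothing else, since its last letter is at most $L$.

This word can be applied to every such $y$. It leads to $z$ exactly when $y$ restricted to $\{3,\dots,N\}$ is a shifted copy of $z^-$. This proves (4). ∎

**Proposition 5** ([AS, W]). *Let $C$ be a component of $\mathrm{RF}_n(w)$ with highest element $T$. For integers $\psi_1\le\dots\le\psi_n$, let $C_\psi$ be the set of $a\in C$ such that, for each $i$, all letters of $a^i$ are at least $\psi_i$. If $T\in C_\psi$, then $C_\psi$ is a Demazure crystal.*

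*Proof.* Note that $C_\psi\cup\{0\}$ is closed under every $e_i$. We use induction on $\ell(w)$, the case $w=1$ being trivial.

Let $T^1,\dots,T^k$ be the nonempty factors of $T$, and put $t_i=\min T^i$. Extend these numbers to a strictly increasing sequence $t\ge\psi$ whose remaining terms exceed every letter of $w$. We use a second induction, on $\sum_i(t_i-\psi_i)$.

*Suppose $\psi$ is not strictly increasing.* Take the largest $i$ with $\psi_i=\psi_{i+1}$, and increase $\psi_{i+1}$ by one to get $\psi'\le t$. By (O1), $C_\psi$ is a union of $i$-strings. By (O3), their tops lie in $C_{\psi'}\subseteq C_\psi$. So $C_\psi=\mathfrak D_iC_{\psi'}$, as in [W].

From now on $\psi$ is strictly increasing. For $a\in C_\psi$, let $\rho(a)$ be the largest $p\ge 0$ such that $\psi_j\in a^j$ for all $j\le p$. The operator $e_i$ never adds $\psi_i$ to $a^i$. It also cannot remove $\psi_{i+1}$ from $a^{i+1}$ when $\psi_i\in a^i$, since $\psi_{i+1}$ is then paired. So $\rho$ is constant on $C_\psi$.

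*Suppose $\psi\ne t$.* Take the least $i$ with $\psi_i<t_i$. No $a\in C_\psi$ has $\psi_i\in a^i$. For $i\le k+1$ this holds because $\rho(T)=i-1$, and otherwise because $\psi_i$ exceeds every letter. So we may increase $\psi_i$ by one without changing $C_\psi$.

*Suppose $\psi=t$.* Every $a\in C_t$ has $\min a^i=t_i$ for $i\le k$, and its later factors are empty. Delete these minima to get $\bar a$. Each $t_i$ commutes with all letters of $\bar a^j$ for $j>i$. So, with $\bar w=ws_{t_k}\cdots s_{t_1}$, deletion is a bijection
$$\{a\in\mathrm{RF}_k(w):\min a^i=t_i\ \ \forall i\}\longrightarrow\{\bar a\in\mathrm{RF}_k(\bar w):\text{all letters of $\bar a^i$ exceed }t_i\ \ \forall i\}.$$
It commutes with each $e_i$, because deleting the initial "(" and the first ")" does not change which ")" are unpaired. It therefore maps $C_t$ onto $\bar C_{(t_1+1,\dots,t_k+1)}$, where $\bar C$ is the component of $\bar T$. This image is a Demazure crystal by the first induction.

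The weights of $\bar T$ and $T$ differ by $(1^k)$. So $\bar C$ and the $\mathfrak{gl}_k$-component of $T$ are isomorphic as coloured graphs. The isomorphism sends $\bar a$ to $a$, since the same sequence of operators raises both to the top. Hence $C_t$ is a Demazure crystal. ∎

## 6. Proof of the theorem

We may assume $\mu\neq\emptyset$.

**Step 1: $B_n(z)$ is nonempty and connected.** By Proposition 4, $G_z$ is homogeneous, and its lexicographically largest monomial is $x^\mu$, with coefficient $1$. As $r\le n$, there is a unique $a_\mu\in B_n(z)$ of weight $\mu$.

Let $a\in B_n(z)$ be $\mathfrak q$-highest, of weight $\nu$. Then $|\nu|=|\mu|$, and $\nu\le\mu$ lexicographically. Lemma 3, applied to the nonempty factors of $a$, forces $\nu=\mu$. So $a=a_\mu$. By the Corollary, every element of $B_n(z)$ is joined within $B_n(z)$ to $a_\mu$, which is $\mathfrak q$-highest.

**Step 2: primes, for $\epsilon=0$.** Each letter of a factorization is the crossing of a pair of wires. An element of $\mathrm{RF}^{\mathsf O}_n(z)$ is an element $a\in F_n(z)$ in which the letters whose pairs are two-cycles of $z$ may be primed. It lies in $\mathrm{BRF}^{\mathsf O}_n(z)$ when $a$ is bounded.

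Every two-cycle of $z$ occurs as such a pair: it is created at a step $y\mapsto ys_p$, and its endpoints then follow the two wires crossing there. So we may write the elements as $(a,P)$, where $P$ is any subset of the $r$ two-cycles.

By definition, the primed $e_i$ transfers the prime status of $x$ to the new letter $x+q$. It also swaps the primes in each pair $(x+j,x+j+1)$ with $0\le j<q$.

On both sides of (1), two wires descend across the same $q$ other wires. The two cross each other at the last letter on the left side, and at the first letter on the right side. Each of the other wires meets them at a pair $(x+j,x+j+1)$, in opposite orders on the two sides. So primes stay attached to pairs of wires, and
$$e_i(a,P)=(e_ia,P).$$
Thus, as a $\mathfrak{gl}_n$-crystal, $\mathrm{RF}^{\mathsf O}_n(z)$ consists of $2^r$ copies of $F_n(z)$.

The primed $e_{\bar1}$ is the unprimed one followed by a rearrangement of primes. So the paths of Step 1 lift, and each bounded element is joined to some $(a_\mu,P)$.

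The remaining operators $e_{j'},f_{j'}$ apply $\sigma_1\cdots\sigma_{j-1}$, remove or add a prime on the first letter of the first factor, and apply $\sigma_{j-1}\cdots\sigma_1$. On $(a_\mu,P)$, for $j\le r$, they toggle the membership in $P$ of the pair of wires that start at heights $y_j$ and $y_j+1$. These $r$ pairs are distinct by Lemma 2(2), so they are all the two-cycles. Hence all the elements $(a_\mu,P)$ are joined to each other, and $\mathrm{BRF}^{\mathsf O}_n(z)$ is connected.

**Step 3: Demazure operators.** In both cases, $X$ is now known to be nonempty and connected. For any set $Y$, each element of $\mathfrak D_iY$ is joined to $Y$ by $i$-edges within $\mathfrak D_iY$. So $\mathfrak D_{i_1}\cdots\mathfrak D_{i_m}X$ is nonempty and connected.

By Proposition 4 and Step 2, the character of $X$ is $\prod_{(i,j)\in\Lambda_\mu}(x_i+x_j)$ with $x_{n+1}=x_{n+2}=\dots=0$. By Proposition 5 with $\psi=(1,\dots,n)$, the set $X$ meets each ambient $\mathfrak{gl}_n$-component in a Demazure crystal. By (A3), $\mathfrak D_{i_1}\cdots\mathfrak D_{i_m}X$ depends only on $s_{i_1}\circ\dots\circ s_{i_m}$ and has character $\pi_{i_1}\cdots\pi_{i_m}\operatorname{ch}X$. Finally, $\pi_1,\dots,\pi_{n-1}$ commute with setting $x_{n+1}=x_{n+2}=\dots=0$. ∎

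## References

- [AS] S. Assaf, A. Schilling, *A Demazure crystal construction for Schubert polynomials*, Algebr. Comb. 1 (2018); arXiv:1705.09649.
- [BS] D. Bump, A. Schilling, *Crystal Bases: Representations and Combinatorics*, World Scientific, 2017.
- [FS] S. Fomin, R. Stanley, *Schubert polynomials and the nilCoxeter algebra*, Adv. Math. 103 (1994).
- [GHPS] M. Gillespie, G. Hawkes, W. Poh, A. Schilling, *Characterization of queer supercrystals*, arXiv:1809.04647.
- [GJKKK] D. Grantcharov, J. H. Jung, S.-J. Kang, M. Kashiwara, M. Kim, *Crystal bases for the quantum queer superalgebra*, arXiv:1103.3437; *Crystal bases for the quantum queer superalgebra and semistandard decomposition tableaux*, arXiv:1103.1456.
- [H] T. Hiroshima, *Queer supercrystal structure for increasing factorizations of fixed-point-free involution words*, 2019.
- [HMP] Z. Hamaker, E. Marberg, B. Pawlowski, *Involution words: counting problems and connections to Schubert calculus for symmetric orbit closures*, arXiv:1508.01823; *Fixed-point-free involutions and Schur P-positivity*, arXiv:1706.06665.
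- [K] M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. 71 (1993).
- [M] E. Marberg, *Bumping operators and insertion algorithms for queer supercrystals*, arXiv:1910.02261.
- [MoS] J. Morse, A. Schilling, *Crystal approach to affine Schubert calculus*, arXiv:1408.0320.
- [MP] E. Marberg, B. Pawlowski, *Principal specializations of Schubert polynomials in classical types*, arXiv:2002.00303.
- [MS] E. Marberg, T. Scrimshaw, *Crystals for shifted key polynomials*, arXiv:2306.00336.
- [MT] E. Marberg, K. H. Tong, *Highest weight crystals for Schur Q-functions*, arXiv:2112.02848.
- [RS] R. W. Richardson, T. A. Springer, *The Bruhat order on symmetric varieties*, Geom. Dedicata 35 (1990).
- [W] J. Wen, *Demazure crystals for flagged key polynomials*, arXiv:2309.17025.
- [WY] B. Wyser, A. Yong, *Polynomials for symmetric orbit closures in the flag variety*, Transform. Groups 22 (2017).
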